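\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}

\title{Consistency under sampling forces dyadic independence\\ in exponential random graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalizi and Rinaldo proved that an exponential family is consistent under sampling, or projective, exactly when its sufficient statistics have separable increments. Among exponential random graph models (ERGMs), this criterion rejects motif counts and accepts dyadic independence models, but it does not say what else it accepts. We show that it accepts nothing else. An ERGM which is invariant under relabeling of the nodes, directed or not, with or without covariates, is projective if and only if its statistics are sums over dyads. No assumption is made on the form or growth of the statistics. We also show that, for motif models, letting the parameters depend on the network size does not help: the Erd\H{o}s--R\'enyi graphs are the only exchangeable random graphs whose finite marginals are ERGMs with motifs of bounded size. The second result holds for relations of any arity, and it characterizes the projective quantifier-free Markov logic networks.

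\medskip
\noindent\textit{Keywords:} exponential random graph model, projective family, dyadic independence, exchangeability, Markov logic network.
\end{abstract}

\section{Introduction}

A network model is often fitted to a sub-network and then used to describe the network from which that sub-network was drawn. This is legitimate when the model is \emph{projective}: the distribution it gives to a set of nodes must be the marginal of the distribution it gives to any larger set, at the same parameter value. Shalizi and Rinaldo \cite{SR} characterized the projective exponential families. They are those in which the number of ways of extending the data so as to change the sufficient statistic by a given amount never depends on the data already seen.

This criterion, called separable increments, is an infinite system of counting identities. It can be used to test a proposed statistic, and in \cite{SR} it is used to show that sums over dyads pass while counts of triangles and larger motifs fail. The authors call this a near-dichotomy, and they conjecture that the statistics compatible with projectibility have a purely algebraic description. Two ways around their negative conclusion remain. One could look for a better statistic, perhaps one that involves subgraphs of every size, as geometrically weighted and spectral statistics do. Or one could keep the motif counts and let the parameters change with the number of nodes, so that at least some sequence of fitted models is consistent.

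We close both routes, for models which do not depend on how the nodes are labeled. First, we solve the system of identities. For networks, its only solutions are sums of node and dyad terms (Theorems~\ref{thm:main} and~\ref{thm:cov}). Second, we show that a single consistent sequence of motif models is already dyad independent, however its parameters depend on the size (Theorem~\ref{thm:order}). The second result holds for hypergraphs and general relational data. For such data it also gives the algebraic description, provided the statistics grow at most polynomially (Theorem~\ref{thm:poly}).

\textit{Outline.} Section~\ref{sec:setup} describes the models and recalls the criterion of \cite{SR}. Section~\ref{sec:main} classifies the projective families for dyadic data and discusses the hypotheses. Section~\ref{sec:order} treats size-dependent parameters and higher arities. Section~\ref{sec:ergm} draws the consequences for ERGMs, and Section~\ref{sec:conc} says what remains open. All proofs are in the Appendix.

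\textit{Related work.} The failure of projectibility for Markov graphs was observed by Lauritzen \cite{L08}. Lauritzen, Rinaldo and Sadeghi \cite{LRS} classified the Markov structures of exchangeable networks and determined which systems of them are consistent under sampling. Their results concern conditional independence graphs, and do not identify the statistics of a projective family. Schweinberger et al.\ \cite{SKBS} survey what projectibility means for inference.

The closest results come from statistical relational learning, where motif models are known as Markov logic networks. Jaeger and Schulte gave a sufficient condition for such a network to be projective \cite{JS18}, and represented general projective families by exchangeable arrays \cite{JS20}. Malhotra and Serafini \cite{MS} treated networks whose formulas have at most two variables, and identified the projective ones with relational block models. Weitk\"amper \cite{W} discusses their result and points to general Markov logic networks as a problem for future work. Theorem~\ref{thm:order} allows any number of variables and size-dependent weights. The short last step in our proof of Theorem~\ref{thm:main} falls under the two-variable case; the work lies in reducing to it.

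Several of our tools come from graph limit theory. The positivity behind Proposition~\ref{prop:avg} is the reflection positivity of Lov\'asz and Szegedy \cite{LS}. Lemma~\ref{lem:mf} is a form of the mean-field equation of Chatterjee and Diaconis \cite{CD}, and Lemma~\ref{lem:pl} uses the usual counting-lemma argument.

\section{Exchangeable network models and exponential families}\label{sec:setup}

Fix an arity $r\ge1$ and finite nonempty sets $\Sigma_1,\dots,\Sigma_r$, with the permutations of $j$ letters acting on $\Sigma_j$. A \emph{configuration} $x$ on a finite set $A\subset\N$ gives a state $x_e\in\Sigma_{|e|}$ to each $e\subseteq A$ with $1\le|e|\le r$. The state is recorded with the nodes of $e$ in increasing order, and the action says how it changes when they are listed in another order. Configurations can therefore be relabeled along any bijection of node sets. A function of configurations is \emph{invariant} if relabeling does not change it.

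Networks are the case $r=2$. Undirected graphs have $\Sigma_2=\{0,1\}$, directed graphs have $\Sigma_2=\{0,1\}^2$ with the coordinates swapped by the action, and larger $\Sigma_2$ give valued or multilayer networks. The set $\Sigma_1$ holds random node attributes, and is a single point if there are none.

We write $\X_A$ for the set of configurations on $A$, and $x[V]$ for the restriction of $x$ to $V\subseteq A$. The \emph{boundary} $\partial_ex$ is the list of states of the proper subsets of $e$. The configuration $x^{e\to z}$ is $x$ with the state of $e$ replaced by $z$. A subscript $n$ stands for $[n]=\{1,\dots,n\}$. A law $P$ on configurations on $\N$ has marginals $P_A$, and is \emph{positive} if $P_A(x)>0$ for all $A$ and $x$.

\begin{definition}
An exchangeable law $P$ is \emph{local} if there are probability kernels $p_1,\dots,p_r$, compatible with relabeling, such that for all $A$
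\[
P_A(x)=\prod_{e\subseteq A,\ 1\le|e|\le r}p_{|e|}(x_e\mid\partial_ex).
\]
\end{definition}

For $r=2$, this says that the attributes are independent, and that given the attributes the dyads are independent, each depending only on its endpoints. There are no latent variables. For undirected graphs without attributes, the local laws are the Erd\H{o}s--R\'enyi laws. In general they are the laws obeying the strong independence principle of Ronel and Vencovsk\'a; see \cite{W}.

Fix a positive local reference law $\mu$, with kernels $\mu_j$. The uniform law corresponds to the counting measure used in \cite{SR}. Given invariant statistics $t_A\colon\X_A\to\R^d$ and a nonempty open set $\Theta\subseteq\R^d$, consider the exponential family
\begin{equation}\label{eq:fam}
P_{A,\theta}(x)=\mu_A(x)\,e^{\langle\theta,t_A(x)\rangle}/z_A(\theta),\qquad\theta\in\Theta .
\end{equation}
We assume no relation between the statistics for sets of different sizes.

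\begin{definition}
The family \eqref{eq:fam} is \emph{projective} if $P_{A,\theta}$ is the marginal of $P_{B,\theta}$ whenever $A\subseteq B$ and $\theta\in\Theta$. Its statistics have \emph{separable increments} if, whenever $A\subseteq B$, the conditional law under $\mu$ of $t_B(X)-t_A(X[A])$ given $X[A]=x$ is the same for all $x$.
\end{definition}

Our starting point is Theorem~1 of \cite{SR}, stated here for the reference law $\mu$.

\begin{proposition}[Shalizi and Rinaldo]\label{prop:SR}
The family is projective if and only if its statistics have separable increments. In that case it is projective for all $\theta\in\R^d$.
\end{proposition}

\section{Projective structure for dyadic data}\label{sec:main}

There is an evident way to obtain separable increments.

\begin{definition}
The statistics are \emph{locally additive} if there are invariant functions $\tau_j\colon\X_j\to\R^d$ and constants $c_A$ such that
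\[
t_A(x)=c_A+\sum_{e\subseteq A,\ 1\le|e|\le r}\tau_{|e|}(x[e]).
\]
They are \emph{balanced} if, in addition, the $\tau_j$ can be chosen so that under $\mu$ each $\tau_{|e|}(X[e])$ is independent of $\partial_eX$.
\end{definition}

For networks without random attributes, balance holds automatically. Our main result is that there is no other way.

\begin{theorem}\label{thm:main}
Let $r\le2$. The family \eqref{eq:fam} is projective if and only if its statistics are locally additive and balanced. In that case every member of the family is a local law.
\end{theorem}

\subsection{Two consequences of projectibility}

The theorem rests on two facts about one coordinate $T$ of the statistic, centered to have mean zero under $\mu$. The first comes from the behavior of the family near $\theta=0$.

\begin{proposition}\label{prop:avg}
Let $r=2$ and let the family be projective. For $x\in\X_A$ and $e=\{u,v\}\subseteq A$,
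\[
\sum_{z}\mu_2(z\mid\partial_ex)\,T(x^{e\to z})=T(x[A\setminus u])+T(x[A\setminus v])-T(x[A\setminus e]).
\]
\end{proposition}

Averaging over one dyad thus removes all interaction between its two nodes. For undirected graphs and uniform $\mu$, this still allows the signed clique counts $\sum_{|V|=k}(-1)^{\#\text{edges in }V}$ for every $k$, and infinite series of them, which may grow exponentially. The second fact rules these out. It comes from the extreme values of the statistic, that is, from $\theta\to\pm\infty$.

\begin{proposition}\label{prop:quad}
Let $r=2$ and let the family be projective. There is a constant $C$ such that $|T(x)|\le Cn^2$ for all $n$ and all $x\in\X_n$.
\end{proposition}

\subsection{Remarks and extensions}

\textit{Finite populations.} Suppose that projectibility is required only among sets of at most $N$ nodes. Then other solutions appear at the largest sizes. For example, take the parity of the number of edges on $N$ nodes, and zero on fewer nodes. Such solutions cannot reach down to a fixed sample size.

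\begin{corollary}\label{cor:finite}
Fix $r=2$, the state spaces, $\mu$ and $n$. There is an $N$ such that, in every family \eqref{eq:fam} which is projective among sets of at most $N$ nodes, $t_n$ is a constant plus a sum of node and dyad terms.
\end{corollary}

\textit{Invariance.} Some symmetry is necessary. Let $t_A=(-1)^{x_{12}+x_{13}+x_{23}}$ if $A\supseteq\{1,2,3\}$, and $t_A=0$ otherwise. With uniform $\mu$ this family is projective, and its dyads are dependent. Section~\ref{sec:ergm} shows that the weaker symmetry of models with covariates is enough.

\textit{The reference law.} The assumption on $\mu$ cannot simply be dropped. Join two nodes when they sit at the same table in a Chinese restaurant process with parameter $e^\theta$. This is a projective exponential family whose statistic is the number of components. Its reference law is neither local nor positive.

\section{Size-dependent parameters and higher arities}\label{sec:order}

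Theorem~\ref{thm:main} covers any linear rescaling of the parameter with the size, since the rescaling can be absorbed into $t_A$. It does not cover nonlinear changes of parameter, or a model which is consistent at a single parameter value. For motif models we can treat both, in any arity.

\begin{definition}
A function on $\X_n$ has \emph{order at most $K$} if it equals $\sum_{V\subseteq[n],\,|V|=K}g(x[V])$ for some invariant $g$.
\end{definition}

For $n\ge K$, these are the linear combinations of counts of motifs with at most $K$ nodes. The function $g$ may depend on $n$ in any way.

\begin{theorem}\label{thm:order}
Let $r$ be arbitrary and let $P$ be a positive exchangeable law. Suppose there is a $K$ such that $\log P_n$ has order at most $K$ for infinitely many $n$. Then $P$ is local.
\end{theorem}

Conversely, if $P$ is positive and local then $\log P_n$ has order at most $r$. A Markov logic network with quantifier-free formulas in at most $K$ variables has log-probabilities of order at most $K$. So the projective networks of this kind are exactly the positive local laws, even when the weights may depend on the domain size.

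The bound on the order is needed, since every positive exchangeable law is an ERGM with statistic $t_n=\log P_n$. Finiteness of the state spaces is needed too. If $X_{ij}=a_i+a_j+\varepsilon_{ij}$ with independent standard normal terms, the log density is quadratic and of order $3$, and the dyads are dependent. The proof shows why this cannot happen with finitely many states. Exchangeability forces the log-likelihood to agree, to leading order, with the log pseudo-likelihood. The resulting equation has no nonlinear polynomial solution, because the logarithm of a finite sum of exponentials grows only linearly.

Theorem~\ref{thm:order} extends the classification of projective families to higher arities.

\begin{theorem}\label{thm:poly}
Let $r$ be arbitrary, and suppose that the variance under $\mu$ of each coordinate of $t_n$ is bounded by a polynomial in $n$. Then the family \eqref{eq:fam} is projective if and only if its statistics are locally additive and balanced.
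\end{theorem}

\section{Application: The projective exponential random graph models}\label{sec:ergm}

ERGMs usually condition on node covariates. Let $r=2$, with no random attributes, and let $\mathcal Y$ be any set. Suppose that a statistic $t_A(x\mid y)$ is specified for every finite $A$ and every $y\in\mathcal Y^A$, repeated values being allowed, and that it is invariant under relabeling $x$ and $y$ together. Under the reference law the dyads are independent, with positive laws $\mu_2(\cdot\mid y_i,y_j)$ compatible with relabeling. The family is projective if $P_{A,\theta}(\cdot\mid y_A)$ is the marginal of $P_{B,\theta}(\cdot\mid y)$ for all $A\subseteq B$, $y\in\mathcal Y^B$ and $\theta\in\Theta$.

\begin{theorem}\label{thm:cov}
An ERGM with covariates is projective if and only if
\[
t_A(x\mid y)=c_A(y)+\sum_{i<j\text{ in }A}t_{\{i,j\}}(x_{ij}\mid y_i,y_j)
\]
for all $A$, $x$ and $y$, where $c_A(y)$ does not depend on $x$.
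\end{theorem}

The near-dichotomy of \cite{SR} is therefore exact. Without covariates, every coordinate of a projective statistic for undirected graphs is a multiple of the number of edges, up to an additive constant. For directed graphs the number of mutual dyads is also allowed. The conclusion applies to each coordinate separately, so a term which is not a sum over dyads cannot be repaired by adding other terms to the model. This covers geometrically weighted degree and shared partner terms, and statistics based on distances, components or eigenvalues.

For size-dependent parameters, Theorem~\ref{thm:order} gives the following.

\begin{corollary}\label{cor:ER}
Let $F_1,\dots,F_d$ be fixed undirected graphs and let $\theta_n\in\R^d$ be arbitrary. Let $P_n(x)$ be proportional to $\exp\{\sum_i\theta_{n,i}\,\#(\text{copies of }F_i\text{ in }x)\}$. If $P_n$ is the marginal of $P_{n+1}$ for all large $n$, then there is a $p\in(0,1)$ such that $P_n$ is the Erd\H{o}s--R\'enyi law $G(n,p)$ for all large $n$.
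\end{corollary}

Offsets and other corrections for size may serve other purposes \cite{SKBS}, but none of them makes a dyad-dependent motif model consistent under sampling.

\section{Conclusion}\label{sec:conc}

For label-invariant networks with finitely many dyad states, projectibility and dyadic independence are the same property. A projective model with dependent dyads must give up the exponential form, as latent variable models do, or the symmetry, or the independent reference law.

We have not obtained the full classification when $r\ge3$. We expect the growth condition in Theorem~\ref{thm:poly} to be unnecessary, but our proof of Proposition~\ref{prop:quad} uses the fact that only one state involves both of two given nodes. We also give no explicit bound on $N$ in Corollary~\ref{cor:finite}, and we do not know whether Theorem~\ref{thm:main} holds for infinite state spaces.

\appendix
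\section*{Appendix: Proofs}
\setcounter{section}{1}

Except in Section~\ref{app:order}, $\E$ denotes expectation under $\mu$. Adding constants to the statistics does not change the family, so we assume that $\E t_A=0$ and $t_\emptyset=0$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:SR}]
We repeat the argument of \cite{SR}. Dividing the marginal of $P_{B,\theta}$ at $x$ by $P_{A,\theta}(x)$ shows that projectibility is equivalent to
\begin{equation}\label{eq:lap}
\E\big[e^{\langle\theta,t_B-t_A\rangle}\bigm|X[A]=x\big]=z_B(\theta)/z_A(\theta)\qquad\text{for all }x .
\end{equation}
Finitely supported laws whose Laplace transforms agree on an open set are equal, so \eqref{eq:lap} gives separable increments. Conversely, if the left side does not depend on $x$, then averaging it against $P_{A,\theta}$ gives \eqref{eq:lap}, for every $\theta\in\R^d$.
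\end{proof}

Suppose that the statistics are locally additive and balanced. Then $\kappa_j(\theta)=\E[e^{\langle\theta,\tau_j\rangle}\mid\partial_{[j]}X]$ is a constant. Hence $P_{A,\theta}$ is the marginal of the local law with kernels $\mu_je^{\langle\theta,\tau_j\rangle}/\kappa_j(\theta)$, and the family is projective. This holds for any $r$.

From now on assume that the family is projective. We may take $r=2$, letting $\Sigma_2$ be a point if necessary. Let $T$ be a coordinate of $t$. Let $M_n$ be the maximum of $T$ on $\X_n$, and define the \emph{deficit} of $x\in\X_A$ by $D(x)=M_{|A|}-T(x)$. Separable increments have two immediate consequences.
\begin{itemize}
\item[(M)] $\E[T(X[B])\mid X[A]]=T(X[A])$ for $A\subseteq B$.
\item[(G)] The deficit does not increase under restriction, and every configuration has a one-node extension with the same deficit.
\end{itemize}
For (M), the conditional mean of the increment is constant, and so it is zero. For (G), note that $\mu$ is positive, so the largest increment obtainable by adding a node to $x\in\X_n$ does not depend on $x$. It must therefore equal $M_{n+1}-M_n$.

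\begin{proof}[Proof of Proposition~\ref{prop:avg}]
By invariance, take $A=[n+2]$ and $e=\{n+1,n+2\}$. For $i>n$, let $Y_i$ list the attribute of $i$ and the states of the dyads joining $i$ to $[n]$. Fix $w\in\X_n$. Under $\mu$, given $X[n]=w$, the $Y_i$ are independent with a common positive law $\pi$.

For $s\in\R$, let $\E_s$ refer to the law whose marginals are proportional to $\mu_Be^{sT}$. This law exists by Proposition~\ref{prop:SR}, and it is exchangeable. For a function $f$ with $\pi$-mean zero, put
\[
a(s)=\E_s\big[1\{X[n]=w\}f(Y_{n+1})f(Y_{n+2})\big].
\]
Then
\[
0\le\E_s\Big[1\{X[n]=w\}\Big(\sum_{i=1}^mf(Y_{n+i})\Big)^2\Big]\le m\max f^2+m(m-1)a(s)
\]
for every $m$, so $a(s)\ge0$ for every real $s$. Since $a$ is smooth and $a(0)=0$, we get $a'(0)=0$. That is,
\[
\sum_{y,y'}\pi(y)\pi(y')f(y)f(y')k(y,y')=0,\qquad k(y,y')=\E\big[T(X[A])\bigm|X[n]=w,\,Y_{n+1}=y,\,Y_{n+2}=y'\big].
\]
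The kernel $k$ is symmetric. By polarization it is orthogonal to $f(y)f'(y')$ for all $f,f'$ of mean zero. Hence $k(y,y')=k_1(y)+k_1(y')-k_0$, where $k_1(y)$ is the mean of $k(y,\cdot)$ and $k_0$ is the mean of $k_1$. By (M), $k_1(y)$ is the value of $T$ on the extension of $w$ by $y$, and $k_0=T(w)$. Finally, $k$ is the left side of the asserted identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Put $b=|\Sigma_2|$. We first fix a configuration $\omega$ on some $[h]$, in which all nodes have the same attribute, and every set of at least $h/b$ nodes contains a dyad of each state $z\in\Sigma_2$. Independent uniform dyad states fail to have this property with probability at most $2^hb(1-1/b)^{\binom{\lceil h/b\rceil}2}$, so $\omega$ exists when $h$ is large. Let $\Delta=D(\omega)$.

Let $n\ge1$. By (G), we can add $nb^h$ nodes to $\omega$ while keeping the deficit equal to $\Delta$. Among the new nodes there is a set $R$ of $n$ nodes which are all joined to $[h]$ in the same way: for each $i\le h$ there is a state $c_i$ shared by all dyads $\{i,\rho\}$ with $\rho\in R$. At least $h/b$ of the nodes $i$ have the same $c_i$. For each $z\in\Sigma_2$, choose among these nodes a pair $e_z$ with state $z$.

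The restrictions to the sets $e_z\cup R$ are copies of one another, except for the state of the pair. So they are copies of $x^{e\to z}$, $z\in\Sigma_2$, for a single $x\in\X_{n+2}$ and $e=\{1,2\}$. By (G), all of them have deficit at most $\Delta$, and so does the restriction to $R$. Proposition~\ref{prop:avg} now gives
\[
M_{n+2}-\Delta\le2M_{n+1}-(M_n-\Delta).
\]
The second differences of $M_n$ are thus at most $2\Delta$, which does not depend on $n$. Hence $M_n\le Cn^2$. The same argument applies to $-T$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For $x\in\X_V$ define
\begin{equation}\label{eq:mob}
\phi_V(x)=\sum_{U\subseteq V}(-1)^{|V\setminus U|}\,t_U(x[U]),\qquad\text{so that}\qquad t_A(x)=\sum_{V\subseteq A}\phi_V(x[V]).
\end{equation}
Let $\{u,v\}\subseteq V$, and group the sets $U$ in fours according to $U\setminus\{u,v\}$. Proposition~\ref{prop:avg} shows that $\phi_V$ vanishes when the state of $\{u,v\}$ is averaged under $\mu_2$.

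Take $k\ge3$ and $x\in\X_k$. Replace each node $i$ by a block of $m$ nodes with the attribute of $i$. Give all dyads between blocks $i$ and $j$ the state $x_{ij}$, and draw the dyads within blocks independently from $\mu_2$. If $V$ has two nodes in one block, then $\phi_V$ has mean zero. The mean of $t_{km}$ is therefore
\[
\sum_{V\subseteq[k]}m^{|V|}\phi_V(x[V]).
\]
By Proposition~\ref{prop:quad} this polynomial in $m$ is $O(m^2)$, so its coefficient $\phi_{[k]}(x)$ is zero. Thus $t$ is locally additive, with $\tau_j=\phi_{[j]}$.

It remains to show that $\tau_2$ is balanced. Let $\kappa(a,a')$ be the mean of $e^{\langle\theta,\tau_2\rangle}$ given that the two attributes are $a$ and $a'$. It is symmetric. Equation \eqref{eq:lap} with $|A|=2$ and $|B|=3$ says that
\[
\sum_c\mu_1(c)e^{\langle\theta,\tau_1(c)\rangle}\kappa(a,c)\kappa(a',c)
\]
does not depend on $(a,a')$. Comparing $(a,a)$, $(a,a')$ and $(a',a')$ gives
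\[
\sum_c\mu_1(c)e^{\langle\theta,\tau_1(c)\rangle}\big(\kappa(a,c)-\kappa(a',c)\big)^2=0.
\]
So $\kappa$ does not depend on its first argument, and by symmetry it is constant. This holds for every $\theta$, so $\tau_2$ is independent of the attributes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}\label{app:order}

Order at most $K$ implies order at most $K+1$ when $n>K$, so we assume $K>r$. Call the sets $e$ with $|e|=r$, and their states, \emph{top}. The remaining states form the \emph{lower layer} $x^-$. Put $\Sigma=\Sigma_r$ and $N_n=\binom nr$. For invariant $g$ on $\X_K$, let $\langle g\rangle(x)$ be the average of $g(x[V])$ over the $K$-subsets $V$. By hypothesis,
\[
\log P_n=N_n\langle g_n\rangle\qquad\text{for }n\text{ in an infinite set }\mathcal N .
\]
It is enough to find a positive kernel $p_r$, compatible with relabeling, such that
\begin{equation}\label{eq:goal}
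P_n(x)=P_n^-(x^-)\prod_{e\text{ top}}p_r(x_e\mid\partial_ex),
\end{equation}
where $P^-$ is the law of the lower layer. Indeed, taking logarithms and averaging uniformly over the top states shows that $\log P_n^-$ has order at most $K$ for $n\in\mathcal N$, and we conclude by induction on $r$. For $r=1$ the lower layer is empty.

\medskip
\textit{Latent variables.} We use the Aldous--Hoover representation \cite[Theorem~7.22]{K} in the following form. Let $\xi_a$ be independent and uniform on $[0,1]$, for $a\subset\N$ with $0\le|a|<r$. Then $P$ can be generated as follows, listing the nodes of each set in increasing order. For $|e|<r$, the state $X_e$ is a fixed measurable function of $(\xi_a)_{a\subseteq e}$. Given $\xi$, the top states are independent, and the law $W_e$ of $X_e$ is a fixed measurable function of $(\xi_a)_{a\subsetneq e}$.

A point $\xi=(\xi_a)_{a\subseteq[k]}$ determines a lower layer $x^-(\xi)$ and laws $W=(W_e)$ on $[k]$. Call $\xi$ \emph{regular} if it is interior to the unit cube and is a Lebesgue point of $W$ and of the indicators of all values of $x^-(\cdot)$. Almost every point is regular. Since $P_k(x)$ is the integral of $1\{x^-(\xi)=x^-\}\prod_eW_e(x_e)$, for every $x\in\X_k$ there is a regular $\xi$ with
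\begin{equation}\label{eq:upper}
x^-(\xi)=x^-\qquad\text{and}\qquad\prod_{e\text{ top}}W_e(x_e)\ge P_k(x)>0 .
\end{equation}

\textit{Blow-ups.} Split $[n]$ into consecutive blocks $B_1,\dots,B_k$, and let $c(i)$ be the index of the block containing $i$. A set is \emph{transversal} if $c$ is one-to-one on it. The \emph{plain blow-up} of $x\in\X_k$ gives each transversal $e$ the state $x_{c(e)}$, and gives all other sets independent uniform states.

Suppose that $k=K$, and that $X'$ is a random configuration for which the law of $X'[V]$ depends only on $j=(|V\cap B_i|)_{i\le K}$. Then
\begin{equation}\label{eq:pol}
\E\langle g\rangle(X')=\sum_{|j|=K}w_j\beta_j,\qquad\beta_j=\E g(X'[V]),
\end{equation}
and $w_j\to(K!/j!)\lambda^j$ when $|B_i|/n\to\lambda_i$ for all $i$. These monomials are linearly independent as functions of $\lambda$ on the open simplex.

\begin{lemma}\label{lem:blow}
Let $\xi$ be regular on $[k]$, and let $x\in\X_k$ satisfy $x^-=x^-(\xi)$ and $W_e(x_e)>0$ for all top $e$. Let $\eta>0$. There is a constant $C_1$ such that, for every $n$ and every choice of blocks, some random $X'\in\X_n$ has the following properties.
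\begin{itemize}
\item[(a)] The law of $X'[V]$ depends only on $(|V\cap B_i|)_i$, and not on $n$ or the block sizes.
\item[(b)] If $V$ is transversal, $X'[V]$ is a copy of $x[c(V)]$ with probability at least $1-\eta$.
\item[(c)] With $N'$ the number of top sets which are not transversal,
\[
\E\log P_n(X')\ge\sum_{e\text{ top, transversal}}\log W_{c(e)}(x_{c(e)})-N'\log|\Sigma|-\eta N_n-C_1n^{r-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta_1\le\eta$ so small that $-\log(1-\eta_1)\le\eta/2$, and that any law on $\Sigma$ with an atom of mass at least $1-\eta_1$ has entropy at most $\eta/2$. Let $h>0$ be small. For $a\subseteq[n]$ with $|a|<r$, draw $\xi'_a$ independently. It is uniform on the interval of length $h$ centered at $\xi_{c(a)}$ if $a$ is transversal, and uniform on $[0,1]$ otherwise. This determines the lower layer of $X'$, and laws $W'_e$.

Call a transversal top set $e$ \emph{good} if $W'_e(x_{c(e)})\ge(1-\eta_1)W_{c(e)}(x_{c(e)})$. For good $e$ put $X'_e=x_{c(e)}$. Draw all other top states independently from $W'_e$. Property (a) is clear. Since $\xi$ is a Lebesgue point, we can fix $h$ so that (b) holds with $\eta_1$ in place of $\eta$.

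Let $Q$ be the law of $X'$. Then $\E\log P_n(X')=-\Ent(Q)-\KL(Q\|P_n)$. By subadditivity of entropy and (b),
\[
\Ent(Q)\le O(n^{r-1})+N'\log|\Sigma|+\eta N_n/2 .
\]
The divergence is at most the divergence between the joint laws of $(\xi',X')$ and $(\xi,X)$ on $[n]$. The latent variables contribute at most $rn^{r-1}\log(1/h)$. A transversal top set contributes at most $-\log W_{c(e)}(x_{c(e)})+\eta/2$, and the other top sets contribute nothing. Adding these bounds gives (c).
\end{proof}

\begin{lemma}\label{lem:bdd}
The functions $g_n$, $n\in\mathcal N$, are uniformly bounded.
\end{lemma}

\begin{proof}
Let $x\in\X_K$, take $\xi$ from \eqref{eq:upper}, and apply Lemma~\ref{lem:blow} with $k=K$ and $\eta=1/4$. Since $\log P_n\le0$, part (c) shows that $\E\langle g_n\rangle(X')$ is bounded, uniformly in $n$ and in the block sizes. Choose finitely many $\lambda$ for which the square matrix $((K!/j!)\lambda^j)_{\lambda,j}$ is invertible. By (a), the numbers $\beta_j$ in \eqref{eq:pol} are the same for all these block proportions. For large $n$ we can solve for them, and we find $|\beta_{(1,\dots,1)}|\le C_x$. By (b), $|\beta_{(1,\dots,1)}-g_n(x)|\le\frac12\max|g_n|$. Hence $\max|g_n|\le2\max_xC_x$ for large $n$.
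\end{proof}

Shrinking $\mathcal N$, we assume that $g_n\to g$, and we write $G=\langle g\rangle$ on $\X_k$ for every $k\ge K$. Fix a lower layer on $[k]$, and let $q=(q_e)$ be a product law for the top states. A configuration is identified with a point mass. With $\avg_e$ denoting the average over top sets, define
\[
G(q)=\E_qG(X),\qquad H(q)=\avg_e\Ent(q_e),\qquad\ell_p(q)=\avg_e\langle q_e,\log p_e\rangle,
\]
where $p$ is another product law and $0\log0=0$. From here on, constants $C$ and terms $o(1)$ as $k\to\infty$ are uniform over lower layers, product laws and regular points.

\begin{lemma}\label{lem:two}
For every $k\ge K$, every lower layer and every $q$,
\begin{equation}\label{eq:ent}
G(q)+H(q)\le C/k .
\end{equation}
If the lower layer is $x^-(\xi)$ for a regular $\xi$, then also
\begin{equation}\label{eq:lower}
\ell_W(q)\le G(q)+C/k .
\end{equation}
\end{lemma}

\begin{proof}
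Use $k$ nearly equal blocks and let $n\to\infty$ in $\mathcal N$. In the limit, the proportion of $K$-sets or top sets which are not transversal is at most $K^2/k$, and $c(V)$ is uniformly distributed for transversal $V$.

For \eqref{eq:ent}, copy the lower layer onto the transversal sets, draw the transversal top states independently from $q_{c(e)}$, and fix all other states. Then $\E\log P_n(X')$ is at most minus the entropy of $X'$. Divide by $N_n$ and pass to the limit.

For \eqref{eq:lower}, it suffices by linearity to treat a point mass $x$ with $\ell_W(x)>-\infty$. Divide the inequality in Lemma~\ref{lem:blow}(c) by $N_n$. In the limit the left side is at most $G(x)+C(\eta+1/k)$, by (b). The right side is at least $\ell_W(x)-C/k-\eta$, because $\log W_e\le0$. Now let $\eta\to0$.
\end{proof}

We need the gradient of $G$. For a configuration $y$ on $K$ nodes and a top set $e$ among them, define vectors in $\R^\Sigma$ by
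\[
\nabla_eg(y)(z)=\binom Kr\Big(g(y^{e\to z})-\frac1{|\Sigma|}\sum_{z'}g(y^{e\to z'})\Big),\qquad
\gamma_e(q)=\avg_{V\supseteq e,\ |V|=K}\E_q\nabla_eg(X[V]).
\]
They are bounded and their coordinates sum to zero. The function $G$ is an average of multilinear polynomials of bounded degree, in which all top sets appear equally often. Hence, for product laws $q,q'$ and $0\le s\le1$,
\begin{align}
|G(q')-G(q)|&\le C\avg_e\|q'_e-q_e\|_1,\label{eq:lip}\\
G(q+s(q'-q))&=G(q)+s\avg_e\langle q'_e-q_e,\gamma_e(q)\rangle+O(s^2).\label{eq:taylor}
\end{align}
Let $\sigma(\gamma)$ be the law on $\Sigma$ proportional to $e^{\gamma(z)}$. The probabilities $\sigma(\gamma_e(q))(z)$ are bounded away from zero.

\begin{lemma}\label{lem:mf}
Let $\xi$ be regular on $[k]$, and put $p_e=\sigma(\gamma_e(W))$. Then
\begin{equation}\label{eq:mf}
\avg_e\|W_e-p_e\|_1\le Ck^{-1/4}.
\end{equation}
Moreover, $\ell_W(q)\le\ell_p(q)+o(1)$ and $\ell_p(q)\le G(q)+o(1)$ for all $q$.
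\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $G(W)+H(W)\ge-C/k$. Apply \eqref{eq:ent} at $W+s(p-W)$, and use \eqref{eq:taylor} and the concavity of entropy. Since
\[
\langle p_e-W_e,\gamma_e(W)\rangle+\Ent(p_e)-\Ent(W_e)=\KL(W_e\|p_e),
\]
we obtain $s\avg_e\KL(W_e\|p_e)\le C/k+Cs^2$. Taking $s=k^{-1/2}$ and using Pinsker's inequality gives \eqref{eq:mf}.

The bound on $\ell_W$ follows from $\log W_e(z)\le\log p_e(z)+C\|W_e-p_e\|_1$. For the last bound, call $e$ bad if $\|W_e-p_e\|_1>k^{-1/8}$. The proportion of bad sets is $o(1)$. Let $q'_e=W_e$ for bad $e$, and $q'_e=q_e$ otherwise. A bad set contributes at least $-\log|\Sigma|$ to the average $\ell_W(q')$, and on the other sets $\log W_e=\log p_e+o(1)$. So, by \eqref{eq:lower} and \eqref{eq:lip},
\[
\ell_p(q)\le\ell_W(q')+o(1)\le G(q')+o(1)\le G(q)+o(1).\qedhere
\]
\end{proof}

The next lemma says that likelihood and pseudo-likelihood agree.

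\begin{lemma}\label{lem:pl}
Let $\delta=1/(2|\Sigma|)$. As $k\to\infty$ in $\mathcal N$, uniformly over all lower layers and all $q$ with $q_e(z)\ge\delta$ for every $e$ and $z$,
\[
G(q)=\avg_e\Big(\langle q_e,\gamma_e(q)\rangle-\log\sum_ze^{\gamma_e(q)(z)}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
For each $x$ with the given lower layer, choose $\xi$ as in \eqref{eq:upper}. Let $W^x$ and $p^x$ be the corresponding laws in Lemma~\ref{lem:mf}. Then
\begin{equation}\label{eq:fit}
G(x)=\langle g_k\rangle(x)+o(1)\le\ell_{W^x}(x)+o(1)\le\ell_{p^x}(x)+o(1).
\end{equation}
We show that $p^x$ cannot fit a random $x$ much better than it fits $q$. We have
\[
\ell_{p^x}(x)-\ell_{p^x}(q)=\avg_e\sum_z\big(1\{x_e=z\}-q_e(z)\big)\gamma_e(W^x)(z).
\]
In the definition of $\gamma_e$, fix the $K-r$ nodes of $V\setminus e$, and expand the expectation over the configurations on $V$. As a function of $e=\{i_1<\dots<i_r\}$, the result is a linear combination of boundedly many products, with bounded coefficients. Each factor is the probability of a given state on a subset of $V$ other than $e$. It lies in $[0,1]$, and it does not involve all of $i_1,\dots,i_r$. Only a proportion $O(1/k)$ of the sets $e$ meet the fixed nodes. Therefore $\ell_{p^x}(x)-\ell_{p^x}(q)\le C\,\mathrm{cut}(x)+C/k$, where
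\[
\mathrm{cut}(x)=\max_z\sup_{a_1,\dots,a_r}\Big|\avg_e\big(1\{x_e=z\}-q_e(z)\big)\prod_{l=1}^ra_l(e\setminus i_l)\Big|
\]
and the $a_l$ range over $[0,1]$-valued functions of $(r-1)$-sets. The supremum is attained at $\{0,1\}$-valued functions, for which there are at most $2^{rk^{r-1}}$ choices. Hoeffding's inequality and a union bound give $\E_q\,\mathrm{cut}(X)\le Ck^{-1/2}$.

Averaging \eqref{eq:fit} under $q$, we find that some $p=p^x$ satisfies $\ell_p(q)\ge G(q)-\varepsilon_k$. By Lemma~\ref{lem:mf}, also $\ell_p\le G+\varepsilon_k$ everywhere. Here $\varepsilon_k\to0$, and we may take $\varepsilon_k>0$.

Let $\omega_e$ be the difference between the largest and smallest coordinates of $\log p_e-\gamma_e(q)$. Form $q'_e$ from $q_e$ by moving mass $\delta$ from a state where this vector is smallest to one where it is largest. Comparing $\ell_p$ and $G$ at $q+s(q'-q)$, and using \eqref{eq:taylor}, gives $s\delta\avg_e\omega_e\le2\varepsilon_k+Cs^2$. With $s=\varepsilon_k^{1/2}$ we get $\avg_e\omega_e=o(1)$. Both $p_e$ and $\sigma(\gamma_e(q))$ are probability vectors, so their logarithms differ by at most $\omega_e$ in each coordinate. Hence
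\[
G(q)=\ell_p(q)+o(1)=\avg_e\langle q_e,\log\sigma(\gamma_e(q))\rangle+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:affine}
The vector $\nabla_eg(y)$ depends only on the lower layer of $y$.
\end{lemma}

\begin{proof}
For each lower layer, take the Hoeffding decomposition of $g$ with respect to independent uniform top states. Let $g^{(i)}$ be the sum of the terms which involve exactly $i$ top states. Each $g^{(i)}$ is invariant. We must show that $g^{(i)}=0$ for $i\ge2$. Suppose instead that the largest $m$ with $g^{(m)}\ne0$ is at least $2$.

Take any sequence $x^k\in\X_k$, $k\in\mathcal N$. Use the lower layer of $x^k$, and let $q^s_e$ be $1-s$ times the uniform law plus $s$ times the point mass at $x^k_e$. Then $G(q^s)=\sum_is^i\langle g^{(i)}\rangle(x^k)$, and $\gamma_e(q^s)$ is a polynomial in $s$ of degree at most $m-1$. The coefficients of these polynomials are uniformly bounded. We use the polynomials to define, for all real $s$,
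\[
A_k(s)=s\frac{d}{ds}G(q^s)-G(q^s),\qquad B_k(s)=\avg_e\log\sum_ze^{\gamma_e(q^s)(z)}.
\]
The coordinates of $\gamma_e$ sum to zero, so $\avg_e\langle q^s_e,\gamma_e(q^s)\rangle=s\frac d{ds}G(q^s)$. Thus Lemma~\ref{lem:pl} says that $A_k-B_k\to0$ on $[0,1/2]$.

Every compact real interval has a thin rectangular neighborhood in $\mathbb C$, independent of $k$ and $e$, on which the coordinates of $\gamma_e(q^s)$ have imaginary part at most $\pi/4$ in absolute value. There the functions $A_k-B_k$ are holomorphic and uniformly bounded. By Vitali's theorem, $A_k(s)-B_k(s)\to0$ for every real $s$. For $s\ge1$, however,
\[
|B_k(s)|\le Cs^{m-1},\qquad\big|A_k(s)-(m-1)\langle g^{(m)}\rangle(x^k)s^m\big|\le Cs^{m-1}.
\]
So $\limsup_k|\langle g^{(m)}\rangle(x^k)|\le C/s$ for every $s\ge1$. As the sequence $x^k$ was arbitrary, $\langle g^{(m)}\rangle\to0$ uniformly along $\mathcal N$.

Now apply \eqref{eq:pol} to $g^{(m)}$ and the plain blow-up of any $y\in\X_K$. The limiting polynomial in $\lambda$ vanishes, so $g^{(m)}(y)=\beta_{(1,\dots,1)}=0$. This is a contradiction.
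\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:affine}, $\gamma_e$ is a function of the lower layer alone. We claim that $\nabla_{[r]}g(y)$, for $y\in\X_K$, depends only on $\partial_{[r]}y$.

Fix $\lambda$ in the open simplex. Let $X'$ be the plain blow-up of $y$ on $[k]$, with block proportions tending to $\lambda$, and let $A=B_1\cup\dots\cup B_r$. Since $P$ is positive, each possible lower layer of $X'$ equals $x^-(\xi)$ for some regular $\xi$ whose restriction to $A$ is also regular. Apply \eqref{eq:mf} on $[k]$ and on $A$. The laws $W_e$ for $e\subseteq A$ are the same in both cases, and $\sigma$ has a Lipschitz inverse on bounded vectors with sum zero. Hence
\[
\avg_{e\subseteq A\text{ transversal}}\big\|\gamma_e(X')-\gamma_e(X'[A])\big\|_1\to0
\]
uniformly, where $\gamma_e(X'[A])$ is computed within $A$.

The mean of $\gamma_e(X'[A])$ depends on $y$ only through $\partial_{[r]}y$. As in \eqref{eq:pol}, the mean of $\gamma_e(X')$ converges to a homogeneous polynomial in $\lambda$ of degree $K-r$, in which the coefficient of $\lambda_{r+1}\cdots\lambda_K$ is $(K-r)!\,\nabla_{[r]}g(y)$. Two configurations $y$ with the same boundary at $[r]$ therefore give the same polynomial, and the claim follows.

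By invariance, $\sigma(\gamma_e)=p_r(\cdot\mid\partial_ex)$ for a fixed positive kernel $p_r$ compatible with relabeling. Integrating \eqref{eq:mf} over $\xi$ gives $\E\|W_e-p_r(\cdot\mid\partial_eX)\|_1\le Ck^{-1/4}$. The left side depends neither on $e$ nor on $k$, so it is zero. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Other proofs}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Sufficiency was shown above, so assume that the family is projective. Define $\phi_V$ by \eqref{eq:mob}. Property (M) holds for every $r$. Since $\mu$ is local, $X[U]$ and $X[A]$ are conditionally independent given $X[U\cap A]$. Hence $\E[t_U\mid X[A]]=t_{U\cap A}$, and so $\E[\phi_V\mid X[A]]=0$ unless $V\subseteq A$. The $\phi_V$ are therefore orthogonal, and
\[
\E\|t_n\|^2=\sum_k\binom nk\E\|\phi_{[k]}\|^2 .
\]
Polynomial growth and the positivity of $\mu$ force $\phi_{[k]}=0$ for all large $k$. Thus $\log P_{n,\theta}$ has bounded order, and by Theorem~\ref{thm:order} the law $P_\theta$ is local for every $\theta\in\R^d$.

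Its kernels can be read off from $P_{e,\theta}$. They are $\mu_{|e|}e^{\langle\theta,\phi_e\rangle}/\kappa_\theta(\partial_ex)$, where $\kappa_\theta(\partial_eX)=\E[e^{\langle\theta,\phi_e\rangle}\mid\partial_eX]$. Comparing the product of these kernels with \eqref{eq:fam}, we find that for every $B$
\[
\sum_{e\subseteq B,\ 1\le|e|\le r}\log\kappa_\theta(\partial_ex)+\sum_{V\subseteq B,\ |V|>r}\langle\theta,\phi_V(x[V])\rangle=\log z_B(\theta).
\]
By M\"obius inversion in $B$, each term on the left is constant in $x$. So $\phi_V=0$ for $|V|>r$, since it has mean zero, and $\phi_e$ is independent of $\partial_eX$ for $|e|\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
A statistic of the stated form makes the dyads independent, with laws that do not depend on $A$, so the family is projective.

Conversely, fix covariates $y_1,\dots,y_k$. Take nodes $(\alpha,i)$ with $\alpha\in\N$ and $i\le k$, and give $(\alpha,i)$ the covariate $y_i$. Treat each cluster $\{\alpha\}\times[k]$ as one node. Its attribute is the network inside the cluster, and the state of a pair of clusters is the array of dyads between them. This is a projective family of the form \eqref{eq:fam} with $r=2$. By Theorem~\ref{thm:main}, the centered statistic $t_B$ on $B=[k]\times[k]$ is a sum of terms which each involve at most two clusters.

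Let $A=\{(i,i):i\le k\}$. The proof of Proposition~\ref{prop:SR} did not use invariance, so $t_A=\E[t_B\mid X[A]]$. Dyads are independent under the reference law, and any two clusters contain at most one dyad of $A$. Hence $t_A=\sum_{i<j}f_{ij}(x_{ij})$, for functions $f_{ij}$ which we may take to be centered. Conditioning on a single dyad identifies $f_{ij}$ with the centered statistic $t_{\{i,j\}}(\cdot\mid y_i,y_j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose not. Then there are $k$ with $3\le k\le n$ and $x\in\X_k$ such that, for $N$ in an infinite set $I$, some centered scalar statistic $T^N$ has separable increments up to size $N$ and has $\phi_{[k]}(x)\neq0$. Rescale so that $\phi_{[k]}(x)=1$.

Two functions on finite probability spaces have the same law if and only if they agree on the support of some coupling, and there are finitely many possible supports. So, for each $m$, the centered invariant statistics with separable increments up to size $m$ form a finite union of linear spaces.

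Take a nonprincipal ultrafilter on $I$. Let $\Lambda\colon\R^I\to\R$ be a linear functional which sends the constant $1$ to $1$, and kills every sequence that vanishes on a set of the ultrafilter. Put $T(x')=\Lambda((T^N(x'))_{N\in I})$ for every configuration $x'$, the finitely many undefined entries being irrelevant. For each $m$, one of the linear spaces above contains the restriction of $T^N$ for a set of $N$ in the ultrafilter, and so it contains the restriction of $T$. Thus $T$ has separable increments at all sizes and has $\phi_{[k]}(x)=1$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
By Kolmogorov's theorem, the $P_n$ for large $n$ are the marginals of a positive exchangeable law. The order of $\log P_n$ is at most the largest number of nodes of any $F_i$. By Theorem~\ref{thm:order} the law is local, so it is an Erd\H{o}s--R\'enyi law.
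\end{proof}

\end{document}
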